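\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}

\title[Coherent state representations of connected Lie groups]{Coherent state representations of connected Lie groups and towers of quasi-symmetric Siegel domains}
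\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complex orbits in the projective spaces of unitary representations of connected Lie groups, without assuming unimodularity.
Every coherent state representation is a tensor product of an oscillator representation, representations attached to quasi-symmetric Siegel domains, and a unitary highest weight representation.
The parameters that occur are given by shifted highest weight conditions.
As a consequence, we decide which simply connected homogeneous K\"ahler manifolds are induced from a projective Hilbert space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Borel--Weil theorem, the holomorphic discrete series and the Bargmann--Fock representation have one feature in common: the group has a complex orbit in the projective space of the representation.
In this paper, we find all such orbits for arbitrary connected Lie groups.

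Let $G$ be a connected Lie group, which we may take to be simply connected, and $(\pi,\HH)$ a unitary representation. For a smooth unit vector $v$, put
\[
\p_v=\{X\in\g_\C\mid d\pi(X)v\in\C v\}.
\]
The vector $v$ is \emph{coherent} if $\p_v+\overline{\p_v}=\g_\C$, that is, if $G\cdot[v]$ is a complex submanifold of $\mathbb P(\HH)$. An irreducible representation with a coherent vector is a \emph{coherent state representation}.

The classification of these representations was taken up by Lisiecki, who carried it out for semisimple and then for unimodular groups \cite{Li90,Li91,Li95}. There the answer is given by highest weight representations (see also \cite[Chapter XV]{Ne}).
Beyond unimodular groups, the known results concern special situations.
Ishi \cite{Is99,Is11} treated split solvable groups acting simply transitively on a bounded domain.
Arashi treated line bundles over a bounded domain with a transitive algebraic group \cite{Ar20}, and all coherent state representations of one particular non-unimodular group \cite{Ar21}.
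For general homogeneous K\"ahler manifolds, the papers \cite{DIL,LM} give necessary conditions for an isometric immersion into $\mathbb P(\HH)$, and existence after rescaling the metric.
To our knowledge, the general classification has remained open.

To state the answer, we call $(\g,\p)$ a \emph{pair} if $\p\subset\g_\C$ is a complex subalgebra with $\p+\overline\p=\g_\C$, and we write $\h=\p\cap\g$.
A character $\chi$ of $\p$ is \emph{unitarizable} if the simply connected group of $\g$ has a unitary representation $\pi_\chi$ with a smooth cyclic unit vector $v_\chi$ such that $d\pi_\chi(X)v_\chi=\chi(X)v_\chi$ for $X\in\p$.

A \emph{standard pair} $(\g^{(0)},\p^{(0)})$ is built from a reductive pair $(\g^{(s+1)},\p^{(s+1)})$ by the steps
\begin{align*}
\g^{(a)}&=(\mf l_a\oplus\g^{(a+1)})\ltimes(V_a\oplus U_a),&
\p^{(a)}&=e^{i\ad e_a}\q_a\oplus\p^{(a+1)}\oplus V_a^+\quad(1\le a\le s),\\
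\g^{(0)}&=\g^{(1)}\ltimes(V_0\oplus\R z),&
\p^{(0)}&=\p^{(1)}\oplus V_0^+\oplus\C z
\end{align*}
(see Sect.~\ref{sect:standard} for details).
Here $U_a$ is a simple Euclidean Jordan algebra with unit $e_a$, rank $r_a$ and cone $\Omega_a$. The Lie algebra $\mf l_a$ is that of the automorphism group of $\Omega_a$, and $\q_a\subset(\mf l_a)_\C$ is parabolic.
The algebra $V_a\oplus U_a$ is the generalized Heisenberg algebra of a quasi-symmetric Siegel domain, and $V_0\oplus\R z$ is a Heisenberg algebra.
Let $\delta_a$ be the character $X\mapsto\tr(X|V_a^+)$ of $\p^{(a+1)}$.
A character $\chi$ of $\p^{(0)}$ is \emph{normalized} if $\chi(z)=i$ and $\chi(V_0^+)=0$.

For a character $\lambda$ of $\q_a$, we write $\lambda\in\WW(\q_a)$ if, up to a unitary character of the dilations, $\lambda$ is a unitary highest weight for the automorphism group of the tube $U_a+i\Omega_a$. These weights are listed in \cite{EHW,Ja}.
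Such a $\lambda$ gives an irreducible representation $\tau_\lambda$ of the affine group of the tube. The spectral measure of its translations is carried by the elements of one rank $\ell(\lambda)$ in the closed dual cone (see Sect.~\ref{subsect:affine}).
Starting from a normalized $\chi$, we define
\begin{equation}\label{eq:recursion}
\chi_1=\chi|_{\p^{(1)}}+\frac12\delta_0,\qquad
\lambda_a=\chi_a\circ e^{i\ad e_a}|_{\q_a},\qquad
\chi_{a+1}=\chi_a|_{\p^{(a+1)}}+\frac{\ell(\lambda_a)}{2r_a}\,\delta_a,
\end{equation}
as long as $\lambda_a\in\WW(\q_a)$. Our main result reads as follows.

\begin{theorem}[see Theorems \ref{th:factor} and \ref{th:structure}]\label{th:main}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{main1}
Let $v$ be a coherent vector in an irreducible unitary representation $\pi$ of $G$.
Then $(\pi,v)\simeq(\pi_\chi\circ\varphi,v_\chi)$ for a standard pair $(\hat\g,\hat\p)$, a unitarizable normalized character $\chi$ of $\hat\p$, and a homomorphism $\varphi:\g\to\hat\g$ with
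\[
\hat\g=\varphi(\g)+\hat\h,\qquad[\hat\g,\hat\g]\subset\varphi(\g)+\R z.
\]
Conversely, all such data define coherent state representations of $G$.
\item\label{main2}
A normalized character $\chi$ of a standard pair is unitarizable if and only if $\lambda_a\in\WW(\q_a)$ for $a=1,\dots,s$ and $\chi_{s+1}$ is a unitary highest weight of $\g^{(s+1)}$. In this case
\[
\pi_\chi\simeq\Pi_0\otimes\Pi_{\lambda_1}\otimes\dots\otimes\Pi_{\lambda_s}\otimes\pi_{\chi_{s+1}},
\]
where $\Pi_0$ is an oscillator representation and the $\Pi_{\lambda_a}$ are constructed in Sect.~\ref{subsect:factors}.
\item\label{main3}
Two unitarizable normalized characters $\chi,\tilde\chi$ of the same standard pair give equivalent representations if and only if $\tau_{\lambda_a}\simeq\tau_{\tilde\lambda_a}$ for all $a$ and $\chi_{s+1}=\tilde\chi_{s+1}$.
\end{enumerate}
\end{theorem}

The theorem lists each representation together with a complex orbit. One representation can have orbits that belong to different standard pairs, and \ref{main3} compares characters of a fixed pair only.

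The method comes from Arashi's study \cite{Ar24} of invariant kernels over quasi-symmetric Siegel domains.
There one fixes a character of the center of the generalized Heisenberg group and restricts it by the positivity of the Fubini--Study metric, an idea going back to \cite{Li90}. One then realizes the representation on the Fock space of a possibly degenerate Hermitian form.
We apply this at every step of a tower, with two additions.
First, on a homogeneous orbit the Fubini--Study metric is complete, and this forces the spectrum of a minimal abelian ideal to generate a symmetric cone.
Second, the Fock spaces carry a metaplectic action of the lower part of the tower. Its weight on the vacuum depends on the degeneracy of the form, which explains the shift in \eqref{eq:recursion}.

The factorization along a single Heisenberg ideal is due to Satake \cite{Sa} and Neeb \cite{Ne}.
We rely on the theorem of Dorfmeister and Nakajima \cite{DN}.
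Proposition \ref{prop:bounded} is a version of the classical structure theory in \cite{GPV,Do}, which we prove in the form we need.

A simply connected homogeneous K\"ahler manifold also determines a standard pair and a normalized character (see Sect.~\ref{subsect:fibers}). This gives the following corollary.

\begin{corollary}\label{cor:main}
A simply connected homogeneous K\"ahler manifold has a holomorphic isometric immersion into some $\mathbb P(\HH)$ if and only if its character satisfies the conditions in Theorem \ref{th:main}\ref{main2}.
\end{corollary}

When $\q_a=(\mf l_a)_\C$ for all $a$, the conditions are numerical. Let $d_a$ be the Peirce constant of $U_a$, and $E_a\in\mf l_a$ the identity map of $U_a$. Put $\ell_0=r_0=1$ and
\[
\alpha_a=\frac2{r_a}\re\chi(E_a-ie_a),\qquad n_{ab}=-\frac2{r_a}\re\delta_b(E_a-ie_a)\quad(0\le b<a).
\]

\begin{theorem}[see Sect.~\ref{subsect:specific}]\label{th:main2}
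Suppose that $\q_a=(\mf l_a)_\C$ for all $a$. Then $\lambda_a\in\WW(\q_a)$ for all $a$ if and only if there are integers $0\le\ell_a\le r_a$ such that, for $a=1,\dots,s$,
\[
\alpha_a-\sum_{b<a}\frac{\ell_b}{2r_b}\,n_{ab}\quad
\begin{cases}=\ell_ad_a/2&(\ell_a<r_a),\\ >(r_a-1)d_a/2&(\ell_a=r_a).\end{cases}
\]
In this case $\ell(\lambda_a)=\ell_a$.
\end{theorem}

The case $s=0$ of Theorem \ref{th:main} is the unimodular one. With $V_0=0$ and all $r_a=1$, Theorem \ref{th:main2} gives the Gindikin-type conditions of \cite{Is99}.

The paper is arranged as follows.
Sect.~\ref{sect:prelim} collects known facts, and Sect.~\ref{sect:standard} defines standard pairs.
In Sect.~\ref{sect:spectral}, we study the spectral measure of a coherent vector on an abelian ideal.
In Sect.~\ref{sect:unitarity}, we prove \ref{main2} and \ref{main3} of Theorem \ref{th:main}, and Theorem \ref{th:main2}.
In Sect.~\ref{sect:structure}, we prove \ref{main1} and Corollary \ref{cor:main}.

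\section{Preliminaries}\label{sect:prelim}
In this section, we fix notation and state the results that we take from the literature.
Linear forms on a real Lie algebra are extended complex linearly, and $\mathcal U(\cdot)$ denotes the enveloping algebra.

\subsection{Coherent vectors}
The facts in this subsection are standard \cite{Li95,Ne}. We include the short arguments.

\begin{proposition}\label{prop:basic}
Let $\chi$ be a unitarizable character of a pair $(\g,\p)$, and write $\pi=\pi_\chi$, $v=v_\chi$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The vector $v$ is analytic, and $(\pi,v)$ is determined by $\chi$. Every smooth $\chi$-eigenvector of $\p$ is a multiple of $v$, and $\pi$ is irreducible.
\item Put $f(X)=-i\langle d\pi(X)v,v\rangle$. Then $f([\p_v,\p_v])=0$ and
\begin{equation}\label{eq:FS}
-if([X,\overline X])=\|d\pi(\overline X)v\|^2-|\langle d\pi(\overline X)v,v\rangle|^2\qquad(X\in\p_v).
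\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The matrix coefficients of $v$ satisfy an elliptic system because $\p+\overline\p=\g_\C$. Hence $v$ is analytic and $d\pi(\mathcal U(\g_\C))v$ is dense.
Let $w$ be a smooth $\chi$-eigenvector. Since $\mathcal U(\g_\C)=\mathcal U(\overline\p)\mathcal U(\p)$, we have $\langle d\pi(u)v,w\rangle=c(u)\langle v,w\rangle$, where $c(u)$ depends only on $u$ and $\chi$.
This gives uniqueness and $w\in\C v$. The commutant then preserves $\C v$, so it is trivial.
Part (2) follows from $d\pi(X)^*=-d\pi(\overline X)$ on smooth vectors.
\end{proof}

\subsection{Homogeneous K\"ahler manifolds}
A \emph{K\"ahler triple} $(\g,\p,f)$ is a pair with a form $f\in\g^*$ such that $f([\p,\p])=0$ and $-if([X,\overline X])>0$ for $X\in\p\setminus\h_\C$.
By \eqref{eq:FS}, every coherent vector gives a K\"ahler triple $(\g,\p_v,f)$.

Put $\rho(X,Y)=f([X,Y])$. The kernel of $\rho$ is $\h$.
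For $X\in\g$, let $jX\in\g$ be defined modulo $\h$ by $X+i\,jX\in\p$.
Then $j$ and $\rho(jX,Y)$ define an invariant K\"ahler structure on $G/\exp\h$. For a coherent vector this is the Fubini--Study structure, and we normalize the latter in this way.
The algebra $\p$ is the \emph{complex isotropy algebra}: it consists of those $X+iY$ for which the vector field $X+JY$ vanishes at the base point.

A triple is \emph{effective} if the largest ideal of $\g$ contained in $\h$ is a central line $\R z$ with $f(z)=1$.
In this case $\g/\R z$ acts faithfully by Killing fields. Isotropy groups of isometry groups are compact and $\g=\R z\oplus\ker f$ as $\h$-modules, so $\ad\h$ is skew for an inner product on $\g$.

\begin{theorem}[\cite{DN}]\label{th:DN}
Every homogeneous K\"ahler manifold is a holomorphic fiber bundle over a homogeneous bounded domain. The fiber, with the induced metric, is the product of a flat homogeneous K\"ahler manifold and a compact simply connected homogeneous K\"ahler manifold.
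\end{theorem}

The compact factor is a flag manifold, and homogeneous bounded domains are contractible \cite{GPV}.
Suppose that a connected group acts transitively and holomorphically on a bounded domain $D$. Evaluation at $o\in D$ gives a coherent vector in the dual of the space of square integrable holomorphic top forms. We call it the \emph{Bergman vector}.
Its algebra $\p_v$ is the complex isotropy algebra of $o$, since the Bergman metric is non-degenerate.

\subsection{Symmetric cones and highest weights}\label{subsect:cones}
A pair $(\g,\p)$ is \emph{reductive} if $\g$ is reductive, $\p$ is parabolic and $\h$ is compactly embedded.
Suppose that a character $\chi$ of such a pair is imaginary on $\h$. Then $\mathcal U(\g_\C)\otimes_\p\C_\chi$ has a unique invariant Hermitian form for which the generator has norm $1$.
By Harish-Chandra's theory, $\chi$ is unitarizable exactly when this form is positive semi-definite. We then call $\chi$ a \emph{unitary highest weight}; these are classified in \cite{EHW,Ja}. Distinct unitary highest weights of one pair give inequivalent representations.

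Let $U$ be a simple Euclidean Jordan algebra with unit $e$, rank $r$ and cone $\Omega$ \cite{FK}.
The Lie algebra of the automorphism group $G(\Omega)$ is $\mf l=\R E\oplus\mf s$, where $E$ is the identity map and $\mf s$ is zero or simple and noncompact.
Let $K_U$ be the stabilizer of $e$ in $G(\Omega)^0$. Its fixed vectors form the line $\R e$.
The closure of the dual cone $\Omega^*\subset U^*$ consists of $r+1$ orbits $\mathcal O_0,\dots,\mathcal O_r$, indexed by the rank.

The automorphism group of $U+i\Omega$ has Lie algebra $\mf{co}=U\oplus\mf l\oplus U^-$, graded by $\ad E$, and we put $\mf{aff}=U\oplus\mf l$.
The complex isotropy algebra of $ie$ is $e^{i\ad e}(\mf l\oplus U^-)_\C$.
The real isotropy algebra is maximal compact. It projects isomorphically onto a compact real form of $\mf l_\C$ whose center is $i\R E$.
Hence each parabolic subalgebra $\q\subset\mf l_\C$ gives a reductive pair $(\mf{co},\p_{\mf{co}})$, with $\p_{\mf{co}}=e^{i\ad e}(\q\oplus U^-_\C)$.
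We extend characters of $\q$ by zero on $U^-_\C$ and transport them by $e^{i\ad e}$.
Let $\WW(\q)$ be the set of characters $\lambda_0+it\tr_U$, where $t\in\R$ and $\lambda_0$ is a unitary highest weight of this pair.

\section{Standard pairs}\label{sect:standard}
In this section, we define the two extensions from which standard pairs are built, and compute a trace that will give the shift in \eqref{eq:recursion}.

\begin{definition}\label{def:siegel}
A \emph{Siegel extension} of a pair $(\g',\p')$ is given by $U$ as in Sect.~\ref{subsect:cones} and the following data.
\begin{enumerate}[label=(S\arabic*)]
\item A parabolic subalgebra $\q\subset\mf l_\C$ on whose flag manifold $K_U$ is transitive. The case $\q=\mf l_\C$ is allowed.
\item A real vector space $V$, possibly zero, with commuting actions of $\mf l$ and $\g'$, and an equivariant alternating map $[\cdot,\cdot]:V\times V\to U$. Here $E$ acts on $V$ by $1/2$, and $\g'$ acts trivially on $U$.
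\item A subspace $V^+\subset V_\C$, stable under $\mf l$ and $\p'$, such that $V_\C=V^+\oplus\overline{V^+}$, $[V^+,V^+]=0$, and $-i[w,\overline w]\in\cl(\Omega)\setminus\{0\}$ for $0\ne w\in V^+$.
\end{enumerate}
The extension is
\[
\g=(\mf l\oplus\g')\ltimes(V\oplus U),\qquad\p=e^{i\ad e}\q\oplus\p'\oplus V^+.
\]
A \emph{Heisenberg extension} is defined in the same way, with $\mf l$ and $\q$ omitted, $U=\R z$, $\Omega=\R_{>0}z$, and $\p=\p'\oplus V^+\oplus\C z$.
A \emph{standard pair} is a Heisenberg extension of a pair obtained from a reductive pair by finitely many Siegel extensions.
\end{definition}

By (S1), the affine group is transitive on the product of $U+i\Omega$ and the flag manifold of $\q$. The complex isotropy algebra of the base point is $\p_{\mf{aff}}=e^{i\ad e}\q$. Hence $(\mf{aff},\p_{\mf{aff}})$ and $(\g,\p)$ are pairs.
The Hermitian map $-i[w,\overline{w'}]$ on $V^+$ defines a quasi-symmetric Siegel domain.

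\begin{remark}
Proper subalgebras $\q$ do occur in (S1). For complex Hermitian matrices, one may take any parabolic subalgebra in one of the two simple factors of $\mf s_\C$. For quaternionic Hermitian matrices of size $n$, the group $Sp(n)$ is transitive on $\mathbb P^{2n-1}(\C)$.
\end{remark}

For $\xi\in\cl(\Omega^*)$, let $V_\xi$ be the quotient of $V$ by the radical of $\xi([\cdot,\cdot])$. It is a symplectic space, and the image $V_\xi^+$ of $V^+$ is a positive Lagrangian subspace of $(V_\xi)_\C$.

\begin{lemma}\label{lem:trace}
For $\xi\in\mathcal O_\ell$ and $X\in\p'$, one has $\tr(X|V_\xi^+)=\frac\ell r\tr(X|V^+)$.
\end{lemma}
\begin{proof}
Take a Jordan frame $c_1,\dots,c_r$. The multiplications by the $c_b$ belong to $\mf l$, and they act on $V$ as commuting diagonalizable operators with real eigenvalues.
If $w\in V^+$ has weight $\mu$, then $-i[w,\overline w]$ is a nonzero element of $\cl(\Omega)$ of weight $2\mu$. The off-diagonal Peirce spaces meet $\cl(\Omega)$ only in $0$, so this element is a multiple of some $c_b$.
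Thus $V^+=\bigoplus_bV^+(c_b)$, where $V^+(c_b)$ is the $1/2$-eigenspace of multiplication by $c_b$.

Since $X$ commutes with $\mf l$, we may assume that $\xi$ is the trace pairing with $c_1+\dots+c_\ell$. Then $V_\xi^+\simeq\bigoplus_{b\le\ell}V^+(c_b)$.
The group $K_U$ is transitive on primitive idempotents, so $X$ has the same trace on each summand.
\end{proof}

\section{Spectral measures and convexity}\label{sect:spectral}
In this section, we show that symmetric cones arise from coherent vectors. The result is used in both of the following sections.

Let $v$ be a cyclic coherent vector, with triple $(\g,\p_v,f)$, and let $U\subset\g$ be an abelian ideal.
Write $\pi(\exp y)=\int_{U^*}e^{i\xi(y)}\,dP(\xi)$ and $\nu=\langle P(\cdot)v,v\rangle$.

\begin{lemma}\label{lem:support}
One has $\supp\nu=\supp P$. In particular, $\supp\nu$ is $G$-invariant.
\end{lemma}
\begin{proof}
Let $\phi$ be a continuous function whose support is compact and disjoint from $\supp\nu$. The translate of $\phi$ by $g$ has the same property for $g$ near the identity. So $\phi(P)\pi(g)v=0$ for these $g$, and for all $g$ by analyticity. Hence $\phi(P)=0$.
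\end{proof}

\begin{proposition}\label{prop:cone}
Suppose that $U$ is a minimal nonzero ideal and $U\cap\h=0$.
Then $U$ is a simple Euclidean Jordan algebra whose cone $\Omega$ has the following properties. The image of $G$ in $GL(U)$ is $G(\Omega)^0$, the form $m=f|_U$ lies in $\Omega^*$, and the closed convex hull $C$ of $\supp\nu$ is $\cl(\Omega^*)$.
\end{proposition}
\begin{proof}
We first show that $\Int C=G\cdot m$. The argument resembles the description of the set of means of a steep exponential family.
The mean of the measure belonging to $\pi(g)v$ is $g\cdot m$. As $U\cap\h=0$, the measure $\nu$ is not carried by an affine hyperplane, so $m\in\Int C$. By Lemma \ref{lem:support}, $G\cdot m\subset\Int C$.

Conversely, let $m'\in\Int C$. The function
\[
\Phi(y)=\log\int e^{-2(\xi-m')(y)}\,d\nu(\xi)\in(-\infty,\infty]\qquad(y\in U)
\]
is convex and lower semicontinuous, and it tends to $\infty$ with $y$. Let $y_0$ be a minimum point, and put $\phi(t)=\Phi(ty_0)$.
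On the complex manifold $M=G\cdot[v]$, let $\gamma:[0,T)\to M$ be the maximal integral curve of the field $Jy_0$ starting at $[v]$.
It has a lift $w(t)\in\HH$ with $w(0)=v$ and $w'=i\,d\pi(y_0)w$. Applying $P(B)$ for bounded sets $B$, we get $w(t)=e^{-t\xi(y_0)}v$.

Both $\phi''(t)$ and the squared Fubini--Study speed of $\gamma$ are constant multiples of the variance of $\xi(y_0)$ in the state $w(t)$.
Moreover, $\phi$ is non-increasing on $[0,1]$. If $T\le1$, then $\int_0^T\phi''\,dt\le-\phi'(0)$, so $\gamma$ has finite length. This is impossible, because the homogeneous manifold $M$ is complete.
Hence $w(1)$ is a multiple of some $\pi(g)v$. In particular it is analytic, so $\Phi$ is differentiable at $y_0$. The vanishing of the gradient says that $g\cdot m=m'$.

The orbit $\Int C$ is open, so it does not contain $0$. Hence $\{y\in U\mid\xi(y)\ge0\text{ for }\xi\in C\}$ is a nonzero invariant closed convex cone without lines. By minimality it has a nonempty interior $\Omega$.
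Let $\Gamma$ be the image of $G$ in $GL(U)$. It is irreducible, so its Lie algebra is reductive and the center consists of real or complex scalars.
A non-real scalar would put a negative multiple of the identity in $\Gamma$, which is impossible.
If the center were zero, then $\Gamma$ would preserve the function $\xi\mapsto\int_\Omega e^{-\xi(y)}dy$, which is not constant on the open orbit.
So $\Gamma$ contains the dilations, $C$ is a cone, and $\Int C=\Omega^*$.

The rest is classical. Identify $U$ with $U^*$ by an inner product for which $\Gamma$ is self-adjoint, and take $e_0\in\Omega^*$ fixed by the orthogonal part of $\Gamma$.
The polar decomposition gives $\langle ge_0,e_0\rangle>0$ for all $g\in\Gamma$, so $\Omega^*\subset\Omega$.
An open orbit of a group of isometries of $\Omega$ is also closed, so $\Omega^*=\Omega$.
Thus $\Omega$ is symmetric, and its Jordan algebra is simple by irreducibility.
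The symmetric part of the Lie algebra of $G(\Omega)$ has dimension $\dim U$, so it lies in the Lie algebra of $\Gamma$. It generates the Lie algebra of $G(\Omega)$, whence $\Gamma=G(\Omega)^0$.
\end{proof}

\section{Unitarizability and the shifted highest weight condition}\label{sect:unitarity}
In this section, we prove \ref{main2} and \ref{main3} of Theorem \ref{th:main}. We consider one Siegel extension at a time, in the notation of Definition \ref{def:siegel}.
Let $L$, $N$ and $G'$ be the simply connected groups of $\mf l$, $V\oplus U$ and $\g'$.

\subsection{Description for the affine group}\label{subsect:affine}
In this subsection, we treat the case $V=0$, $\g'=0$. Characters of $\p_{\mf{aff}}$ are identified with those of $\q$.

\begin{proposition}\label{prop:affine}
A character $\lambda$ is unitarizable for $(\mf{aff},\p_{\mf{aff}})$ if and only if $\lambda\in\WW(\q)$.
The spectral measure of $U$ in the corresponding representation $\tau_\lambda$ is carried by a single orbit $\mathcal O_{\ell(\lambda)}$.
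\end{proposition}
\begin{proof}
The forms $it\tr_U$ come from unitary characters of $L\ltimes U$, so we may assume that $\lambda(E)$ is real. If $\lambda\in\WW(\q)$, we restrict the highest weight representation.

Conversely, let $\lambda$ be unitarizable, with vector $v$.
By (S1), $v$ is coherent for the compact Lie algebra $\mf k_U$, so $\mathcal U((\mf k_U)_\C)v$ is finite-dimensional.
We also have $e^{i\ad e}\mf l_\C=(\mf k_U)_\C+\p_{\mf{aff}}$, so this space is a module for $e^{i\ad e}\mf l_\C$.
Hence $\lambda$ is integral on $\q\cap\mf s_\C$. As $\lambda(E)$ is real, $\lambda$ is imaginary on $\p_{\mf{co}}\cap\mf{co}$.

Since $\mf{co}_\C=\mf{aff}_\C+\p_{\mf{co}}$ and $\mf{aff}_\C\cap\p_{\mf{co}}=\p_{\mf{aff}}$, we have
\[
\mathcal U(\mf{co}_\C)\otimes_{\p_{\mf{co}}}\C_\lambda=\mathcal U(\mf{aff}_\C)\otimes_{\p_{\mf{aff}}}\C_\lambda .
\]
As in Proposition \ref{prop:basic}, this module has only one normalized $\mf{aff}$-invariant Hermitian form. So the $\mf{co}$-invariant form is the pullback of the inner product of $\tau_\lambda$. It is therefore positive semi-definite, and $\lambda\in\WW(\q)$.

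Finally, $E-ie\in\p_{\mf{aff}}$, so $v$ is coherent for $\R E\oplus\R e$.
If $e\in\p_v$, then $f(e)=\rho(E,e)=0$, so $e$ annihilates $v$. Otherwise $f(e)=\rho(je,e)>0$, and we apply Proposition \ref{prop:cone} to the ideal $\R e$.
In both cases $\xi(e)\ge0$ on $\supp\nu$. By Lemma \ref{lem:support}, $\supp P\subset\cl(\Omega^*)$.
By irreducibility, exactly one of the projections $P(\mathcal O_\ell)$ is nonzero.
\end{proof}

\subsection{Construction of the tensor factors}\label{subsect:factors}
In this subsection, we extend $\tau_\lambda$ to $G=(L\times G')\ltimes N$ by means of the Fock spaces used in \cite{Ar24}.

For $\xi\in\cl(\Omega^*)$, let $\mathcal F_\xi$ be the Fock space of $(V_\xi,V^+_\xi)$, with vacuum $1_\xi$.
The group $N$ acts irreducibly on $\mathcal F_\xi$, the subgroup $U$ acts by $e^{i\xi}$, and $V^+$ annihilates $1_\xi$.
Each $g\in L$ preserves $V^+$, and so induces a unitary map $\mathcal F_\xi\to\mathcal F_{g\xi}$. This map sends $1_\xi$ to $1_{g\xi}$ and is compatible with the action of $g$ on $N$.

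The group $G'$ acts symplectically on $V_\xi$. Hence it acts on $\mathcal F_\xi$ by the metaplectic representation, in which
\begin{equation}\label{eq:vacuum}
X\cdot1_\xi=-\tfrac12\tr(X|V_\xi^+)\,1_\xi\qquad(X\in\p').
\end{equation}
This action commutes with the maps induced by $L$, because $L$ and $G'$ commute on $V$.

Let $\lambda\in\WW(\q)$ and $\ell=\ell(\lambda)$. Disintegrate the space of $\tau_\lambda$ with respect to $U$ as $\int^\oplus_{\mathcal O_\ell}\HH_\xi$.
We define a representation $\Pi_\lambda$ of $G$ on
\[
\int^\oplus_{\mathcal O_\ell}\HH_\xi\otimes\mathcal F_\xi .
\]
The group $G'\ltimes N$ acts on the second factors. The group $L$ acts by $\tau_\lambda$ on the first factors, and by the maps $\mathcal F_\xi\to\mathcal F_{g\xi}$ on the second.
The \emph{vacuum subspace} $\int^\oplus\HH_\xi\otimes1_\xi$ is stable under $L\ltimes U$ and carries $\tau_\lambda$. Let $u_\lambda$ be the copy of $v_\lambda$ in it.

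\begin{lemma}\label{lem:block}
The vector $u_\lambda$ is smooth. It is an eigenvector of $\p$, with character $\lambda$ on $\p_{\mf{aff}}$, $0$ on $V^+$, and $-\frac{\ell}{2r}\delta$ on $\p'$, where $\delta(X)=\tr(X|V^+)$.
The restriction of $\Pi_\lambda$ to $L\ltimes N$ is irreducible.
\end{lemma}
\begin{proof}
It suffices to check smoothness along the one-parameter subgroups of a basis \cite{Go}. For $\mf{aff}$ this is clear.
For $Y\in V$, the norm $\|Y^n1_\xi\|$ grows polynomially in $\xi$, and the spectral measure of $v_\lambda$ has moments of all orders.
For $Y\in\g'$, this norm is constant on $\mathcal O_\ell$.
The eigenvalues follow from \eqref{eq:vacuum} and Lemma \ref{lem:trace}.

The closed span of $(L\ltimes N)u_\lambda$ contains the vacuum subspace. It is stable under $N$, hence decomposable with $N$-stable fibers, and so it is the whole space. Now apply Proposition \ref{prop:basic} to $L\ltimes N$.
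\end{proof}

For a Heisenberg extension, let $\Pi_0$ be the representation of $G'\ltimes N$ on $\mathcal F_\xi$ with $\xi(z)=1$.

\begin{theorem}\label{th:factor}
Let $(\g,\p)$ be a Siegel extension of $(\g',\p')$, and $\chi$ a character of $\p$ with restriction $\lambda$ to $\p_{\mf{aff}}$.
Then $\chi$ is unitarizable if and only if $\lambda\in\WW(\q)$ and
\[
\chi'=\chi|_{\p'}+\frac{\ell(\lambda)}{2r}\,\delta
\]
is unitarizable for $(\g',\p')$. In this case $\pi_\chi\simeq\Pi_\lambda\otimes\pi_{\chi'}$.
Moreover, $\pi_\chi\simeq\pi_{\tilde\chi}$ if and only if $\tau_\lambda\simeq\tau_{\tilde\lambda}$ and $\pi_{\chi'}\simeq\pi_{\tilde\chi'}$.

For normalized characters of a Heisenberg extension, the same holds with $\Pi_0$ in place of $\Pi_\lambda$, with $\chi'=\chi|_{\p'}+\frac12\delta$, and without the conditions on $\lambda$.
\end{theorem}
\begin{proof}
We have $\chi(V^+)=0$, since $E-ie\in\p$ acts on $V^+$ by $1/2$.
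If the two conditions hold, then $u_\lambda\otimes v_{\chi'}$ is a smooth $\chi$-eigenvector in $\Pi_\lambda\otimes\pi_{\chi'}$. This representation is irreducible by Lemma \ref{lem:block}.

Conversely, let $\chi$ be unitarizable, with vector $v$. Restriction to $L\ltimes U$ shows that $\lambda\in\WW(\q)$.
By Proposition \ref{prop:basic}, $v$ generates a copy of $\Pi_\lambda|_{L\ltimes N}$ under the normal subgroup $L\ltimes N$.
This irreducible representation extends to $G$, so its isotypic component is $G$-stable and is the whole space.
Hence $\pi_\chi\simeq\Pi_\lambda\otimes\pi'$ for a representation $\pi'$ of $G'=G/(L\ltimes N)$.

By the uniqueness of the eigenvector for $\p_{\mf{aff}}\oplus V^+$, we have $v=u_\lambda\otimes v'$.
The vector $\pi'(g)v'$ is the partial inner product of $\pi_\chi(g)v$ with $\Pi_\lambda(g)u_\lambda$, so $v'$ is smooth.
By Lemma \ref{lem:block}, $v'$ is an eigenvector of $\p'$ with character $\chi'$.

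Suppose that $\pi_\chi\simeq\pi_{\tilde\chi}$. Then $\Pi_\lambda$ and $\Pi_{\tilde\lambda}$ are equivalent on $L\ltimes N$.
An intertwining operator preserves the vacuum subspace, which is the joint kernel of $V^+$. Thus $\tau_\lambda\simeq\tau_{\tilde\lambda}$.
The construction of $\Pi_\lambda$ depends only on the class of $\tau_\lambda$, so $\Pi_\lambda\simeq\Pi_{\tilde\lambda}$ on $G$. The multiplicity spaces then give $\pi_{\chi'}\simeq\pi_{\tilde\chi'}$. The reverse implication is clear.

For a Heisenberg extension, the proof is the same with $N$ in place of $L\ltimes N$.
\end{proof}

Induction along the tower now gives \ref{main2} and \ref{main3} of Theorem \ref{th:main}.

\subsection{Specific form of the condition}\label{subsect:specific}
In this subsection, we make $\WW(\q)$ explicit for $\q=\mf l_\C$.

\begin{proof}[Proof of Theorem \ref{th:main2}]
A character $\lambda$ of $\mf l_\C$ is determined by $\lambda(E)$.
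The scalar highest weight representations have the kernels $\det((\zeta-\overline{\zeta'})/i)^{-\alpha}$ on the tube.
This kernel is positive exactly when $\alpha=\ell d/2$ with $0\le\ell<r$, or $\alpha>(r-1)d/2$. It is then the Laplace transform of a Riesz measure carried by $\mathcal O_\ell$, respectively $\mathcal O_r$ \cite[Chapters VII and XIII]{FK}.

For the coherent vector at $ie$, we have $\int e^{-2\xi(y)}d\nu=\det(e+y)^{-\alpha}$. Hence $\re\lambda(E)=f(e)=r\alpha/2$.
By \eqref{eq:recursion}, the number $\frac2{r_a}\re\lambda_a(E_a)$ is the left-hand side in Theorem \ref{th:main2}.
\end{proof}

\section{Complex orbits and standard pairs}\label{sect:structure}
In this section, we prove Theorem \ref{th:main}\ref{main1} and Corollary \ref{cor:main}. Both will follow from the next theorem.

\begin{theorem}\label{th:structure}
Let $(\g,\p,f)$ be an effective K\"ahler triple. There is a standard pair $(\hat\g,\hat\p)$ with
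\[
\g\subset\hat\g,\qquad\p=\hat\p\cap\g_\C,\qquad\hat\g=\g+\hat\h,\qquad[\hat\g,\hat\g]\subset\g,
\]
such that $if|_\p$ extends to a normalized character $\hat\chi$. Moreover, $\hat\chi$ is unitarizable if and only if $if|_\p$ is.
\end{theorem}

\subsection{Passage to the algebraic hull}
In this subsection, we enlarge $\g$ by symmetries that fix the base point.

\begin{lemma}\label{lem:hull}
There is an effective K\"ahler triple $(\hat\g,\hat\p,\hat f)$ extending $(\g,\p,f)$ such that $\ad\hat\g$ is algebraic and the four relations in Theorem \ref{th:structure} hold.
The character $i\hat f|_{\hat\p}$ is unitarizable if and only if $if|_\p$ is.
\end{lemma}
\begin{proof}
Let $\mf a\subset\operatorname{Der}\g$ be the algebraic hull of $\ad\g$. By Chevalley's theorem, $[\mf a,\mf a]=[\ad\g,\ad\g]$. Put
\[
\mf t=\{D\in\mf a\mid f\circ D=0,\ D\p\subset\p\}.
\]
We claim that $\mf a=\ad\g+\mf t$.

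Let $\mf a_\p\subset\mf a_\C$ be the algebraic hull of $\ad\p$.
The space $\mf a_\p+\overline{\mf a_\p}$ contains $\ad\g_\C$, so it is a subalgebra. It is generated by algebraic subalgebras, and therefore equals $\mf a_\C$.
Every $D\in\mf a_\p$ satisfies $D\p\subset\p$ and $f(D\p)=0$. The forms $f\circ\ad Y$ with $Y\in\p$ fill the annihilator of $\p$. Hence
\[
\mf a_\p=\ad\p+\mf d,\qquad\mf d=\{D\in\mf a_\p\mid f\circ D=0\}.
\]
It remains to show that each $D\in\mf d$ preserves $\overline\p$.

The algebra $\h$ acts semisimply on $\mf d$, and $[\ad\h,\mf d]\subset\ad\h_\C$. So we may assume that $D$ commutes with $\ad\h$.
The operator $[D,\overline D]$ lies in $\ad\g_\C$, annihilates $f$, and is imaginary. Thus it lies in $i\ad\h$, is semisimple, and commutes with $D$. It is also nilpotent by Jacobson's lemma, so it is zero.

Now $D$ acts symplectically on $\g_\C/\h_\C=T^+\oplus T^-$ and preserves $T^+=\p/\h_\C$. Its block $\beta:T^-\to T^+$ is a symmetric matrix in conjugate orthonormal bases.
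The trace of the $T^+$-diagonal block of $[D,\overline D]$ is $\tr(\beta\overline\beta)=\sum|\beta_{bc}|^2$. Hence $\beta=0$, and the claim follows.

Let $\g_1$ be the quotient of $\mf t\ltimes\g$ by the ideal $\{(\ad X,f(X)z-X)\mid X\in\h\}$.
Extend $f$ by zero on $\mf t$, and let $\p_1$ be the image of $\mf t_\C+\p$.
This is an effective K\"ahler triple containing $\g$, with the same tangent space at the base point, and $\g_1/\R z\simeq\mf a$. In particular, $[\g_1,\g_1]\subset[\g,\g]+\R z$.

Suppose that $\chi=if|_\p$ is unitarizable. The automorphisms generated by $\mf t$ preserve $(\p,\chi)$.
By Proposition \ref{prop:basic}, they are implemented by a unitary representation that fixes $v_\chi$.
The above ideal annihilates $v_\chi$ and commutes with $G$, so it acts by zero. Thus $\pi_\chi$ extends to $\g_1$. The converse follows by restriction.

If $\ad\g$ is not algebraic, then $\dim\g_1>\dim\g$. The dimension of an effective triple is bounded in terms of $\dim\g/\h$, because $\h/\R z$ embeds in a unitary algebra.
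So finitely many repetitions give $\hat\g$.
\end{proof}

\subsection{Bounded homogeneous domains}
In this subsection, we obtain the Siegel extensions when the isotropy group is maximal compact.

\begin{proposition}\label{prop:bounded}
Let $G\subset GL(W)$ be the identity component of a real algebraic group. Let $v$ be a coherent vector for $G$, put $\p=\p_v$, and suppose that $\h$ is the Lie algebra of a maximal compact subgroup $K$.
Then $(\g,\p)$ arises from a reductive pair by Siegel extensions with $\q_a=(\mf l_a)_\C$.
The sum of the $\mf l_a$ and the reductive algebra acts semisimply on $W$.
\end{proposition}
\begin{proof}
We argue by induction on $\dim\g$.
If $\g$ is reductive, then $\h$ is the centralizer of an element, so it contains a Cartan subalgebra. This subalgebra is compact, so $\p$ contains one of $\pm\alpha$ for each root $\alpha$. Hence $\p$ is parabolic.

Otherwise, let $U$ be a minimal ideal of $\g$ in the center of the unipotent radical. Then $U\cap\h=0$, and Proposition \ref{prop:cone} applies.
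The algebraic homomorphism $G\to G(\Omega)^0$ maps $K$ onto a maximal compact subgroup, which is the stabilizer of $m=f|_U$.
Let $\mf c$ be the centralizer of $U$ in $\g$, and let $\perp$ refer to $\rho$. Then $U^\perp=\mf c+\h$.

\smallskip\noindent\emph{Step 1: a grading.}
Define $e\in U$ by $\rho(je,y)=f(y)$ for all $y\in U$. It is fixed by $K$, and $f(e)>0$. Hence $e\in\Omega$, and we take it as the unit.
The operator $\ad(je)|_U-\mathrm{Id}$ annihilates $m$. So we can choose a representative $A$ of $je$ with $\ad A|_U=\mathrm{Id}$. Then
\[
A-ie\in\p,\qquad[A,\g]\subset\mf c .
\]
Put $T=(U+jU)^\perp$. It contains $\h$ and is $j$-stable, and we have $U^\perp=U+T$ and $\g=U+jU+T$. Moreover $[e,T]=0$, since $T\subset\mf c+\h$.

Bracket $A-ie$ with elements of $\h$, with $jy-iy$ for $y\in U$, and with $Z+i\,jZ$ for $Z\in T$. This gives
\[
[A,\h]\subset\h,\qquad[A,jU]\subset jU+\h,\qquad[A,jZ]\equiv j[A,Z]\pmod\h .
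\]
By the last relation, both $[A,Z]$ and $j[A,Z]$ lie in $U^\perp$. Hence $[A,T]\subset T$.

The form $f_1=f\circ\ad A$ equals $f$ on $U$ and vanishes on $jU+T$. Therefore $f_1\circ\ad A=f_1$, and
\begin{equation}\label{eq:flow}
f\circ e^{t\ad A}=f+(e^t-1)f_1 .
\end{equation}
For $Z\in T$, the squared length $f(e^{t\ad A}[jZ,Z])$ of $e^{t\ad A}Z$ thus has the form $b+ce^t$.
So the eigenvalues of $\ad A$ on $T/\h$ have real part $0$ or $1/2$.
On $\h$ they are imaginary, because $\ad A$ preserves the definite form $\tr_W(XY)$. On $\g/U^\perp$ they are $0$, and on $U$ they are $1$.

By \eqref{eq:flow}, $f$ is a sum of eigenvectors of $A$ with real eigenvalues. So the elliptic and nilpotent parts of $A$, which lie in $\g$, annihilate $f$ and belong to $\h$.
Hence the hyperbolic part $E$ of $A$ also satisfies $E-ie\in\p$. The eigenspaces of $\ad E$ for $0$, $1/2$, $1$ give
\[
\g=\g_0\oplus V\oplus U,\qquad\h\subset\g_0 .
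\]

\smallskip\noindent\emph{Step 2: the form of $\p$.}
The algebra $e^{-i\ad e}\p$ contains $E$, so it is graded.
If $X\in\p\cap U_\C$, then $[X,\overline X]=0$, so $X\in\h_\C\cap U_\C=0$. Hence
\[
\p=e^{i\ad e}\p_0\oplus V^+,\qquad\p_0\subset(\g_0)_\C,\qquad V^+=\p\cap V_\C .
\]
From $\p+\overline\p=\g_\C$ and $\h\subset\g_0$, we get $\p_0+\overline{\p_0}=(\g_0)_\C$ and $V_\C=V^+\oplus\overline{V^+}$. We also have $[V^+,V^+]\subset\p\cap U_\C=0$.

Put $\mf b=\p_0\cap\g_0$. It contains $E$ and $\h$. Since $jy-iy\in\p$, it also contains the $\g_0$-component of $jy$ for each $y\in U$.
The vectors $jy\cdot m$ fill $U^*$, and $\h$ maps onto the stabilizer of $m$. So $\mf b$ maps onto the Lie algebra of $G(\Omega)$.
Put
\[
\g'=\g_0\cap\mf c,\qquad\p'=\p\cap\g'_\C,\qquad\h'=\h\cap\g'.
\]
Then $\g_0=\mf b+\g'$ and $\p_0=\mf b_\C+\p'$.
Write an element of $\g'_\C$ as $Z+\overline{Z'}$ with $Z,Z'\in\p_0$. Moving an element of $\mf b_\C$ from one term to the other, we may assume that both terms lie in $\g'_\C$. Thus $\p'+\overline{\p'}=\g'_\C$.

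\smallskip\noindent\emph{Step 3: the splitting of $\g_0$.}
Let $Y\in\mf b$ and $y=[Y,e]$. Then $Y-iy\in\p$, so $Y\equiv jy$ modulo $\h$.
For $X\in\g'$, we have $jX\in\g'+\h$, and hence $\rho(Y,X)=-\rho(y,jX)=0$.
So $\ad Y$ preserves $\p'$ and annihilates $f|_{\g'}$. It is therefore skew on $\g'/\h'$. It is also skew on $\h'$ for the trace form.
Thus every element of $\mf b$ has imaginary eigenvalues on $\g'$.

By Levi's theorem, some subalgebra $\mf s\subset\mf b$ maps isomorphically onto the semisimple part of the Lie algebra of $G(\Omega)$.
It is generated by hyperbolic elements, so $[\mf s,\g']=0$.
With $\mf l=\R E\oplus\mf s$, we obtain
\[
\g_0=\mf l\oplus\g',\qquad\p_0=\mf l_\C\oplus\p',\qquad\h=\mf k_U\oplus\h'.
\]
For $0\ne w\in V^+$, we have $m(-i[w,\overline w])>0$. Since $\mf l$ preserves $V^+$, the same holds for every $\xi\in\Omega^*$ in place of $m$. This gives (S3).

So $(\g,\p)$ is a Siegel extension of $(\g',\p')$.
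The algebra $\g'$ is algebraic, and $v$ is coherent for it. A connected compact subgroup of $G'$ that contains $\exp\h'$ commutes with $K_U$, so it lies in $K$.
Hence the induction hypothesis applies to $G'$. Finally, $\mf l$ acts semisimply on $W$ and commutes with $\g'$, which gives the last assertion.
\end{proof}

\subsection{Flat and compact fibers}\label{subsect:fibers}
In this subsection, we restore the two factors of the fiber in Theorem \ref{th:DN}.

\begin{proof}[Proof of Theorem \ref{th:structure}]
By Lemma \ref{lem:hull}, we may assume that $\ad\g$ is algebraic. We show that $(\g,\p)$ is then standard and that $if|_\p$ is normalized.

Let $\Gamma\subset GL(\g)$ be the connected group with Lie algebra $\ad\g\simeq\g/\R z$. The identity component $H$ of the stabilizer of $f$ is compact.
Apply Theorem \ref{th:DN} to $M=\Gamma/H$. We get a fibration $M\to D$, whose fiber over the base point $o$ is $B\times F$, with $B$ flat and $F$ a flag manifold.
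Bounded holomorphic functions are constant on the fibers and separate them. So $\Gamma$ acts holomorphically on $D$.
The stabilizer $\Gamma_o$ is connected. Its Lie algebra is the stabilizer of the linear form attached to the Bergman vector, so it is algebraic.

\smallskip\noindent\emph{Step 1: the flat factor.}
Write $B=\C^n/\Lambda$, where $\Lambda$ is a discrete group of translations.
By the de Rham decomposition, $\Gamma_o$ acts on $B$ and on $F$ separately.
Each $X$ in its Lie algebra gives an affine field on $\C^n$ whose linear part kills $\Lambda$. The contraction of this field with the K\"ahler form $\omega$ has period $\omega(X(0),\gamma)$ along $\gamma\in\Lambda$.
These periods vanish, since $\Gamma$ acts on $M$ with a moment map. By transitivity, $\Lambda=0$.

Every element of the Lie algebra $\g_o\subset\g$ of the stabilizer has imaginary eigenvalues on $\g$. Indeed, let $\mf i\subset\h$ be the ideal of $\g_o$ that acts trivially on the fiber.
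The element is skew on $\g/\g_o$ for the Bergman metric, and on $\mf i/\R z$ for the trace form.
The quotient $\g_o/\mf i$ embeds in the sum of $\mf u(n)\ltimes\C^n$ and a compact Lie algebra, where all eigenvalues are imaginary.
Hence $\Gamma_o=K_o\ltimes N_0$, with $K_o$ compact and $N_0$ unipotent.

The group $N_0$ acts on $T_oD$ both unipotently and isometrically, so it acts trivially on $D$.
It is thus the largest connected normal unipotent subgroup of the kernel of the action on $D$. In particular, it is normal in $\Gamma$.

On $F$, the group $N_0$ acts through a torus, so it has a fixed point. Its fixed set is $\Gamma_o$-stable, so it acts trivially on $F$.
On $\C^n$ it is transitive, because $K_o$ has a fixed point there.
Its linear parts commute with each other. Let an element of its Lie algebra have linear part $R$ and translation part $t$, and choose the origin so that $Rt=0$.
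Nilpotency of the adjoint action then gives $R^kt'=0$ for large $k$ and all translation parts $t'$. Hence $R=0$.
Since $N_0\cap H$ is trivial, $N_0$ acts on the fiber exactly as the translation group of $\C^n$.

Let $V_0\oplus\R z$ be the ideal of $\g$ corresponding to $N_0$, where $V_0\subset\ker f$.
The $N_0$-orbit of the base point is complex, so this ideal is a Heisenberg algebra, and $V_0^+=\p\cap(V_0)_\C$ is a positive Lagrangian subspace.
The space $\g'=V_0^\perp$ is the stabilizer of $V_0$ in $\g$. It is $j$-stable and contains $\h$. Thus
\[
\g=\g'\oplus V_0,\qquad\p=\p'\oplus V_0^+,\qquad\p'=\p\cap\g'_\C .
\]

\smallskip\noindent\emph{Step 2: the base.}
Let $\Gamma'$ be the stabilizer of $V_0$ in $\Gamma$, so that $\Gamma=\Gamma'\ltimes N_0$. It is transitive on $D$, with compact isotropy group $\Gamma'\cap\Gamma_o\simeq K_o$.
This subgroup is maximal compact, since $D$ is contractible.
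Apply Proposition \ref{prop:bounded} to $\Gamma'$ and the Bergman vector. We find that $(\g'/\R z,\p_D)$ is a tower of Siegel extensions with $\q_a=(\mf l_a)_\C$. Here $\p_D$ is the complex isotropy algebra of $o$.

The central extension $\g'$ of $\g'/\R z$ splits. The reductive part acts semisimply on $\g$, so it has a lift.
For $c_1\gg c_2\gg\dots>0$, the element $\sum c_aE_a$ has positive eigenvalues on $\bigoplus_{a\ge1}(V_a\oplus U_a)$. Hence this ideal lifts as a sum of eigenspaces.
So $\g'=\R z\oplus\g^{(1)}$ and $\p'=\C z\oplus\p^{(1)}$, where $\p^{(1)}\subset\p_D$. The pair $(\g,\p)$ is a Heisenberg extension of $(\g^{(1)},\p^{(1)})$, and $if|_\p$ is normalized.

\smallskip\noindent\emph{Step 3: the compact factor.}
The fiber of $\Gamma'/H\to D$ over $o$ is $F$. The algebra $\p_D$ acts transitively on $F$ by holomorphic vector fields, and $\p^{(1)}$ is the stabilizer of the base point.
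By Borel's fixed point theorem, the radical of $\p_D$ has a common zero on $F$. Its zero set is invariant, so the radical acts trivially.
Therefore $\p^{(1)}$ is the preimage of a parabolic subalgebra of the semisimple quotient of $\p_D$.

Now $\p_D$ is the semidirect sum of the nilpotent ideal $\bigoplus_{a\ge1}V_a^+$ with the direct sum of the $e^{i\ad e_a}(\mf l_a)_\C$ and a parabolic subalgebra of $\g^{(s+1)}_\C$. It follows that
\[
\p^{(1)}=\bigoplus_{a\ge1}\bigl(e^{i\ad e_a}\q_a\oplus V_a^+\bigr)\oplus\p^{(s+1)},
\]
where $\q_a$ and $\p^{(s+1)}$ are parabolic, and $\p^{(s+1)}\cap\g^{(s+1)}$ is compactly embedded.
The manifold $F$ is the product of the corresponding flag manifolds. The isotropy group of $o$ is transitive on $F$, so each $K_{U_a}$ is transitive on its own factor. This is (S1), and $(\g,\p)$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\ref{main1}]
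Replace $\g$ by $d\pi(\g)+i\R\,\mathrm{Id}$, and put $z=i\,\mathrm{Id}$.
An ideal contained in $\h$ acts on every $\pi(g)v$ by the same character $if$, so it acts by scalars. Hence the triple of $v$ is effective.
Theorem \ref{th:structure} and the uniqueness in Proposition \ref{prop:basic} give the assertion.

Conversely, if $\hat\g=\varphi(\g)+\hat\h$, then $v_\chi$ is coherent for $\g$. It is also cyclic, since $\mathcal U(\hat\g_\C)v_\chi=\mathcal U(\varphi(\g)_\C)v_\chi$.
\end{proof}

Finally, let $M$ be a simply connected homogeneous K\"ahler manifold, and fix a transitive Lie algebra of holomorphic Killing fields.
Their Hamiltonians form a Lie algebra $\g$. With the evaluation $f$ at a base point and the complex isotropy algebra $\p$, it gives an effective K\"ahler triple.
The \emph{character of $M$} is the character $\hat\chi$ of Theorem \ref{th:structure}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
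If $\hat\chi$ is unitarizable, then the orbit map of $[v_{\hat\chi}]$ is the required immersion.

For the converse, we use Calabi's rigidity argument \cite{Ca}. Pull back the tautological line bundle by a given immersion, and let $\iota$ be the resulting holomorphic map from its total space to $\HH$.
The simply connected group of $\g$ acts on this Hermitian line bundle by prequantization.
The kernel $\langle\iota(x),\iota(y)\rangle$ is determined by its values on the diagonal, so it is invariant.
Hence the group acts unitarily on the closed span of the image of $\iota$. A unit vector over the base point is a smooth eigenvector of $\p$ with character $if|_\p$.
So $\hat\chi$ is unitarizable, and Theorem \ref{th:main}\ref{main2} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar20} K. Arashi, \emph{Holomorphic multiplier representations for bounded homogeneous domains}, J. Lie Theory 30 (2020).
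\bibitem{Ar21} K. Arashi, \emph{Coherent state representations of the holomorphic automorphism group of the tube domain over the dual of the Vinberg cone}, in: Geometric and Harmonic Analysis on Homogeneous Spaces and Applications, Springer, 2021.
\bibitem{Ar24} K. Arashi, \emph{Multiplicity-free representations and coisotropic actions of certain nilpotent Lie groups over quasi-symmetric Siegel domains}, arXiv:2409.05507.
\bibitem{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).
\bibitem{DIL} A. J. Di Scala, H. Ishi and A. Loi, \emph{K\"ahler immersions of homogeneous K\"ahler manifolds into complex space forms}, Asian J. Math. 16 (2012).
\bibitem{Do} J. Dorfmeister, \emph{Homogeneous Siegel domains}, Nagoya Math. J. 86 (1982).
\bibitem{DN} J. Dorfmeister and K. Nakajima, \emph{The fundamental conjecture for homogeneous K\"ahler manifolds}, Acta Math. 161 (1988).
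\bibitem{EHW} T. Enright, R. Howe and N. Wallach, \emph{A classification of unitary highest weight modules}, in: Representation Theory of Reductive Groups, Birkh\"auser, 1983.
\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.
\bibitem{GPV} S. G. Gindikin, I. I. Piatetski-Shapiro and E. B. Vinberg, \emph{Homogeneous K\"ahler manifolds}, in: Geometry of Homogeneous Bounded Domains (C.I.M.E., 1967), Cremonese, 1968.
\bibitem{Go} R. Goodman, \emph{Analytic and entire vectors for representations of Lie groups}, Trans. Amer. Math. Soc. 143 (1969).
\bibitem{Is99} H. Ishi, \emph{Representations of the affine transformation groups acting simply transitively on Siegel domains}, J. Funct. Anal. 167 (1999).
\bibitem{Is11} H. Ishi, \emph{Unitary holomorphic multiplier representations over a homogeneous bounded domain}, Adv. Pure Appl. Math. 2 (2011).
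\bibitem{Ja} H. P. Jakobsen, \emph{Hermitian symmetric spaces and their unitary highest weight modules}, J. Funct. Anal. 52 (1983).
\bibitem{Li90} W. Lisiecki, \emph{Kaehler coherent state orbits for representations of semisimple Lie groups}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990).
\bibitem{Li91} W. Lisiecki, \emph{A classification of coherent state representations of unimodular Lie groups}, Bull. Amer. Math. Soc. 25 (1991).
\bibitem{Li95} W. Lisiecki, \emph{Coherent state representations. A survey}, Rep. Math. Phys. 35 (1995).
\bibitem{LM} A. Loi and R. Mossa, \emph{Some remarks on homogeneous K\"ahler manifolds}, Geom. Dedicata 179 (2015).
\bibitem{Ne} K.-H. Neeb, \emph{Holomorphy and Convexity in Lie Theory}, de Gruyter, 2000.
\bibitem{Sa} I. Satake, \emph{Unitary representations of a semi-direct product of Lie groups on $\bar\partial$-cohomology spaces}, Math. Ann. 190 (1971).
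\end{thebibliography}

\end{document}
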